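\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lm}{\operatorname{lm}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bB}{\mathbf{B}}

\begin{document}
\title[Flag-transitive affine planes of even order]{Classification of the cyclic flag-transitive affine planes of even order which are symplectic or have kernel of order at least $16$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B05; 05B25; 51A40; 20B25}

\begin{abstract}
The translation planes of order $2^{n}$ with a cyclic collineation group transitive on the lines through a point are classified, in every dimension, when the spread is symplectic or the kernel has order at least $16$. They are Desarguesian or Kantor--Williams planes. If $\gcd(2^{n}+1,n)=1$, flag-transitivity can replace the cyclic group, and only the L\"uneburg planes have to be added.
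\end{abstract}

\maketitle

\section{Introduction, Main Result and Examples}

A $2$-$(v,k,\lambda)$ \emph{design} $\mathcal{D}$ consists of $v$ points and a family of $k$-sets of points, the blocks, such that any two points lie in exactly $\lambda$ blocks. An automorphism group $G$ of $\mathcal{D}$ is \emph{flag-transitive} if it has a single orbit on the incident point-block pairs. The $2$-$(q^{2},q,1)$ designs are the \emph{affine planes} of order $q$.

By Wagner's theorem \cite{Wa}, a flag-transitive affine plane is a translation plane. Thus $q=p^{n}$, the points form a $2n$-dimensional $GF(p)$-space, and the lines are the cosets of the $q+1$ components of a spread. The \emph{kernel} is the field of endomorphisms preserving each component. The plane is \emph{symplectic} if all components are totally isotropic for some non-degenerate alternating $GF(p)$-form. We call a translation plane \emph{cyclic} if some cyclic collineation group fixes $0$ and is transitive on the components. Cyclic planes are flag-transitive.

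The classification of the flag-transitive $2$-designs with $\lambda=1$, announced in \cite{BDDKLS} and proven for affine groups by Liebeck \cite{Li}, leaves out the case $G\leq A\Gamma L_{1}(v)$. So does the classification of the flag-transitive $2$-$(k^{2},k,\lambda)$ designs with $\lambda\mid k$, begun by Montinaro and Francot \cite{MF} and completed by Montinaro \cite{Mo}, who shows that in this case the blocks are subspaces. For affine planes the excluded case goes back to Foulser \cite{Fo}, and it contains most of the known examples. In even order Kantor \cite{Ka} found cyclic planes, and Kantor and Williams \cite{KW} extended his construction to arbitrarily long chains of fields.

Classification results for these planes have required a small dimension over the kernel, together with a cyclic group or a coprimality condition producing one. See \cite{BCEM} for odd order and dimension three. In even order, Feng \cite{Fe} translated the problem into one on permutation polynomials and treated the dimensions up to four. Our result places no restriction on the dimension.

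\begin{theorem}\label{main}
Let $\mathcal{D}$ be a flag-transitive affine plane of order $q=2^{n}$. Assume that $\mathcal{D}$ is cyclic or that $\gcd(q+1,n)=1$. Then one of the following holds:
\begin{enumerate}
\item $\mathcal{D}$ is Desarguesian.
\item $\mathcal{D}$ is a L\"uneburg plane, and $n=2h$ with $h\geq 3$ odd.
\item $\mathcal{D}$ is one of the Kantor--Williams planes of Example \ref{ExKW}.
\item $\mathcal{D}$ is not symplectic, and its kernel has order at most $8$.
\end{enumerate}
\end{theorem}

The planes in (1)--(3) are flag-transitive and symplectic. Hence, under the stated assumption, the symplectic planes are determined for every kernel, including $GF(2)$. We know no plane as in (4), but we have not excluded this case. The non-cyclic planes with $\gcd(q+1,n)>1$ also remain open.

\medskip

The proof runs as follows. A cyclic plane is given by an additive subgroup $W$ of $GF(q^{2})$ on which the norm is injective; this is the point of view of \cite{Fe}. In Section \ref{S2} we attach to $W$ a polynomial $\Delta$, which is a square when the plane is symplectic. If $\Delta$ is a square, a form of injectivity survives over the algebraic closure, and the chain of fields can be recovered one step at a time (Section \ref{S3}). Otherwise $\Delta$ has an absolutely irreducible factor, quadratic in each of its variables, with no rational zero. In Section \ref{S4} we prove that this is impossible over a field of order at least $16$, whatever the number of variables. The Lang--Weil bound would need the field to grow with the dimension. We use instead the differentiation of lacunary polynomials, as in \cite{Re,BBBSS}, and Hasse derivatives, as in \cite{SV}.

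\begin{corollary}\label{cor}
Let $q=2^{n}$.
\begin{enumerate}
\item If $n$ is a power of $2$, every flag-transitive affine plane of order $q$ which is symplectic, or has kernel of order at least $16$, is Desarguesian.
\item Up to isomorphism there are at most $q$ cyclic symplectic planes of order $q$.
\end{enumerate}
\end{corollary}

\medskip

We now describe the examples. Throughout the paper $q=2^{n}$, $K=GF(q)$, $F=GF(q^{2})$ and, for $x,y\in F$,
\[
\bar{x}=x^{q},\qquad N(x)=x\bar{x},\qquad \beta(x,y)=\Tr_{F/GF(2)}(x\bar{y}).
\]
Thus $\beta$ is the polar form of $\Tr_{K/GF(2)}\circ N$. Let $U=\{u\in F:N(u)=1\}$, so that $F^{\ast}=K^{\ast}\times U$. An additive subgroup $W$ of $F$ is \emph{admissible} if $|W|=q$ and $N$ is injective on $W$. Equivalently, the $q+1$ subspaces $uW$, $u\in U$, form a spread. We denote the resulting cyclic plane by $\mathcal{D}(W)$. We call $W$ \emph{isotropic} if $\beta(W,W)=0$; in that case $\mathcal{D}(W)$ is symplectic.

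\begin{example}[Kantor and Williams \cite{KW}]\label{ExKW}
Let $K=K_{0}\supsetneq\dots\supsetneq K_{r}$, $r\geq 0$, be fields with $[K:K_{r}]$ odd. Let $F_{i}\subseteq F$ be the quadratic extension of $K_{i}$, and let $Z_{i}=\ker\Tr_{K_{i}/K_{i+1}}$. Choose $\zeta_{i}\in U\cap F_{i}$, with $\zeta_{i}\neq 1$ for $i\geq 1$, and put $\gamma_{i}=\zeta_{0}\cdots\zeta_{i}$. Then
\begin{equation}\label{KWform}
W=Z_{0}\gamma_{0}+\dots+Z_{r-1}\gamma_{r-1}+K_{r}\gamma_{r}
\end{equation}
is admissible and isotropic. For $r=0$ the plane $\mathcal{D}(W)$ is Desarguesian.
\end{example}

\begin{proof}
Let $w=\sum_{i<r}z_{i}\gamma_{i}+x\gamma_{r}$ with $z_{i}\in Z_{i}$ and $x\in K_{r}$. We show by induction on $r$ that $N(w)$ determines $z_{0},\dots,z_{r-1},x$, and that
\begin{equation}\label{trace}
\Tr_{K/K_{r}}N(w)=x^{2}.
\end{equation}
This is clear for $r=0$. Otherwise $w=\gamma_{0}(z_{0}+w')$, where $w'\in F_{1}$ has the same form for the chain starting at $K_{1}$. As $[K:K_{1}]$ is odd, conjugation induces the involution of $F_{1}$ over $K_{1}$, and $K=Z_{0}\oplus K_{1}$. Now
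\[
N(w)=(z_{0}^{2}+z_{0}y)+N(w'),\qquad y=w'+\overline{w'}\in K_{1},
\]
with the first summand in $Z_{0}$ and the second in $K_{1}$. Since $z\mapsto z^{2}+zy$ is injective on $Z_{0}$, both claims follow. So $W$ is admissible, and it is isotropic because (\ref{trace}) is additive in $w$.
\end{proof}

\section{Preliminary Reductions}\label{S2}

For an admissible $W$, let $E(W)=\{c\in F:cW\subseteq W\}$. This is a field, and it lies in $K$ because $|W|=q$.

\begin{lemma}\label{model}
Let $\mathcal{D}$ be a cyclic plane of order $q\neq 8$. Then $\mathcal{D}\cong\mathcal{D}(W)$ for an admissible $W$, and the kernel is $E(W)$. If $\mathcal{D}$ is symplectic, then $W$ can be chosen isotropic.
\end{lemma}

\begin{proof}
Let $C\leq GL_{2n}(2)$ be cyclic and transitive on the components. By Zsigmondy's theorem $2^{2n}-1$ has a primitive prime divisor, which divides $q+1$ and exceeds $2n$. The subgroup $P$ of $C$ of that order is irreducible. So we may identify the point set with $F$ in such a way that the endomorphisms commuting with $P$ are the multiplications by elements of $F$. Then $U\leq C\leq F^{\ast}$. The stabilizer in $C$ of a component $W$ has order dividing $q-1$. Hence $U$ is regular on the components and $W$ is admissible. The group $P$ normalizes the kernel, which has at most $n$ automorphisms. So $P$ centralizes the kernel, which therefore equals $E(W)$.

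Suppose that all components are totally isotropic for the non-degenerate alternating form $\beta_{0}$. For $u\in U$ write $\beta_{0}(ux,uy)=\beta_{0}(\kappa_{u}x,y)$ with $\kappa_{u}\in GL_{2n}(2)$. Each component is its own perpendicular space, so $\kappa_{u}\in E(W)^{\ast}$. Then $u\mapsto\kappa_{u}$ is a homomorphism $U\to K^{\ast}$, and hence is trivial. Thus $\beta_{0}$ is $U$-invariant, and so $\beta_{0}(x,y)=\beta(cx,y)$ with $c\in F^{\ast}$. As $\beta_{0}$ is alternating, $c\in K$. Now replace $W$ by $c^{1/2}W$.
\end{proof}

Let $\Omega$ be an algebraic closure of $F$. For a subfield $E=GF(s)$ of $K$ with $[K:E]=m$, we identify $F\otimes_{E}\Omega$ with $V_{E}=\Omega^{2m}$ through $w\mapsto(w^{s^{j}})_{j\in\mathbb{Z}_{2m}}$. The span in $V_{E}$ of an $E$-subspace $X$ of $F$ is denoted by $X_{\Omega}$. It has dimension $\dim_{E}X$ and is invariant under $(v_{j})\mapsto(v_{j-1}^{s})$.

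We group the coordinates into $m$ \emph{sites}, indexed by $\mathbb{Z}_{m}$. The entry of $v$ at the site $i$, $0\leq i<m$, is $v_{[i]}=(v_{i},v_{i+m})$, and $v$ has \emph{full support} if every $v_{[i]}$ is non-zero. All non-zero elements of $F$ have full support. Put
\[
N_{i}(v)=v_{i}v_{i+m},\qquad B_{i}(v,v')=v_{i}v'_{i+m}+v_{i+m}v'_{i}.
\]
Then $\bN=(N_{i})_{i}:V_{E}\to\Omega^{m}=K\otimes_{E}\Omega$ extends $N$, and its differential at $v$ is $\bB(v,\cdot)=(B_{i}(v,\cdot))_{i}$.

\medskip

\emph{From now on $W$ is admissible.} Take $E=GF(2)$ and a basis $w_{1},\dots,w_{n}$ of $W$. Let $a_{j}$, $j\in\mathbb{Z}_{2n}$, be indeterminates, and let $\Delta$ be the determinant, in this basis, of the linear system
\begin{equation}\label{system}
a_{j}v_{j}+a_{j+n}v'_{j}=0\quad(j\in\mathbb{Z}_{2n}),\qquad (v,v')\in W_{\Omega}\times W_{\Omega}.
\end{equation}
It is homogeneous of degree $2$ in the pair $(a_{i},a_{i+n})$ belonging to each site $i$. For an $n$-subset $I$ of $\mathbb{Z}_{2n}$, with complement $I^{c}$, put
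\[
p_{I}=\det\bigl(w_{l}^{2^{j}}\bigr)_{j\in I,\;1\leq l\leq n},\qquad a^{I}=\prod_{j\in I}a_{j},\qquad I^{\ast}=I^{c}+n.
\]
Then $p_{I+n}=p_{I}^{q}$, and Laplace expansion gives
\begin{equation}\label{laplace}
\Delta=\sum_{I}p_{I}\,p_{I^{c}}\,a^{I}a^{I^{\ast}}.
\end{equation}
We call $I$ a \emph{transversal} if $I=I^{\ast}$, that is, if $I$ contains exactly one of $i,i+n$ for each $i$. Finally, let $\sigma$ be the ring automorphism of $\Omega[a_{0},\dots,a_{2n-1}]$ which squares the coefficients and sends $a_{j}$ to $a_{j+1}$.

\begin{lemma}\label{Delta}
The following hold:
\begin{enumerate}
\item $\sigma\Delta=\Delta$.
\item For $c\in F$, the value of $\Delta$ at $a_{j}=c^{2^{j}}$ is $0$ if $c\in K$, and $1$ otherwise.
\item Let $E=E(W)$ have order $2^{f}$. Then $W_{\Omega}\subseteq V_{GF(2)}$ is a direct sum of $f$ subspaces, supported on the $f$ classes of sites modulo $f$, and the summand on the class of $0$ is the span of $W$ in $V_{E}$. Each irreducible factor of $\Delta$ involves only sites from one class.
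\item If $W$ is isotropic, then $\Delta$ is a square.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\sigma$ permutes the rows of the matrix of (\ref{system}), which gives (1). The value in (2) is the Moore determinant of $cw_{1},\dots,cw_{n},\bar{c}w_{1},\dots,\bar{c}w_{n}$. It equals its own square, and it is non-zero precisely when $cW\cap\bar{c}W=0$. Since $c/\bar{c}\in U$, this proves (2).

The summands in (3) are the eigenspaces of $E^{\ast}$ on $W_{\Omega}$. The system (\ref{system}) splits accordingly into $f$ square systems, and $\Delta$ is a scalar multiple of the product of their determinants.

If $W$ is isotropic, then $W_{\Omega}$ is its own annihilator for $\sum_{j}v_{j}v'_{j+n}$. By the duality of Pl\"ucker coordinates, $p_{I}=\kappa p_{I^{\ast}}$ with $\kappa$ independent of $I$. Then $\kappa^{2}=1$, so $\kappa=1$. Hence $I$ and $I^{\ast}$ contribute equally to (\ref{laplace}), and only the transversals survive. This proves (4).
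\end{proof}

\section{The case where $\Delta$ is a square}\label{S3}

In this section we prove the following result, which holds for every kernel.

\begin{theorem}\label{square}
If $\Delta$ is a square, then $cW$ is isotropic for some $c\in K^{\ast}$. Moreover, every admissible isotropic $W$ has the form (\ref{KWform}) with $K_{r}=E(W)$.
\end{theorem}

Throughout the section $E=E(W)=GF(s)$ and $m=[K:E]$, and spans are taken in $V_{E}$ unless otherwise stated.

\begin{lemma}\label{agree}
Assume that $\Delta$ is a square, and let $v,v'\in W_{\Omega}$.
\begin{enumerate}
\item If $v\neq 0$ and $\bN(v)=\bN(v')$, then $v_{[i]}=v'_{[i]}\neq 0$ for some $i$. In particular, $\bN(v)\neq 0$ whenever $v\neq 0$.
\item If $v$ has full support, then $\bN(v)\notin\bB(v,W_{\Omega})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The square root of $\Delta$ is a linear combination of the $a^{I}$ with $I$ a transversal. At $a_{j}=c^{2^{j}}$ these monomials become the functions $c^{\,l}\bar{c}^{\,q-1-l}$, $0\leq l<q$. These are distinct characters of $F^{\ast}$, so they are linearly independent. By Lemma \ref{Delta}(2) the square root takes the value $(c+\bar{c})^{q-1}$. Hence
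\begin{equation}\label{product}
\Delta=\prod_{i=0}^{n-1}(a_{i}+a_{i+n})^{2}.
\end{equation}

By Lemma \ref{Delta}(3) it suffices to prove (1) in $V_{GF(2)}$. Regard the equations $j=i$ and $j=i+n$ of (\ref{system}) as a system in $(a_{i},a_{i+n})$. Its determinant is $N_{i}(v)+N_{i}(v')=0$. So it has a solution with $a_{i}\neq a_{i+n}$, unless $v_{[i]}=v'_{[i]}\neq 0$. By (\ref{product}), such solutions cannot exist at all sites. This proves (1), the last claim being the case $v'=0$.

If $\bB(v,v')=\bN(v)$ and $v$ has full support, then $\bN(v+v')=\bN(v')$, although $v+v'$ and $v'$ differ at every site. This contradicts (1).
\end{proof}

For a non-zero $E$-subspace $X$ of $F$, let $\rho(X)$ be the rank of $\bB(v,\cdot):X_{\Omega}\to\Omega^{m}$ for a general $v\in X_{\Omega}$. Here \emph{general} means lying in a suitable dense open subset. As $\bB(v,v)=0$, we have $\rho(X)<\dim_{E}X$. The next lemma is a form of Lov\'asz's formula for generic hyperplane sections of a family of subspaces \cite{Lo}. We give a direct proof.

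\begin{lemma}\label{rank}
There is a field $E'$, with $E\subseteq E'\subseteq K$, such that
\[
\rho(X)=\dim_{E}(E'X)-[E':E],
\]
where $E'X$ is the $E'$-span of $X$. In particular $\rho(W)=m-1$.
\end{lemma}

\begin{proof}
A general $v\in X_{\Omega}$ has full support, and the linear forms $B_{i}(v,\cdot)$ on $X_{\Omega}$ define a matroid on $\mathbb{Z}_{m}$ which does not depend on $v$. This matroid is invariant under $i\mapsto i+1$. So its connected components are the cosets of $S=d\mathbb{Z}_{m}$, for some $d\mid m$.

Let $C$ be a circuit. Up to scalars there is a unique relation $\sum_{i\in C}c_{i}(v)B_{i}(v,\cdot)=0$, and we may take the $c_{i}$ to be non-zero rational functions of $v$. Differentiating in the direction $v'\in X_{\Omega}$ gives
\[
\sum_{i\in C}c_{i}B_{i}(v',\cdot)+\sum_{i\in C}(\partial_{v'}c_{i})B_{i}(v,\cdot)=0.
\]
Let $v''\in X_{\Omega}$ satisfy $B_{i}(v,v'')=0$, that is, $v''_{[i]}=\lambda_{i}v_{[i]}$, for all $i\in C$. Evaluating at $v''$ yields $\sum_{i\in C}c_{i}\lambda_{i}B_{i}(v,v')=0$ for every $v'$. By the uniqueness of the relation, $\lambda_{i}$ is constant on $C$.

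Any two elements of $S$ lie in a common circuit. Hence, on the projection of $X_{\Omega}$ to the sites in $S$, the common kernel of the forms $B_{i}(v,\cdot)$, $i\in S$, is spanned by the image of $v$. This projection is the span of $X$ in $V_{E'}$, where $E'=GF(s^{d})$. So each of the $d$ components has rank $\dim_{E'}(E'X)-1$, and the formula follows.

For $X=W$ we obtain $m\leq\dim_{E}(E'W)<m+d$. Both $m$ and $\dim_{E}(E'W)$ are multiples of $d$. Thus $E'W=W$, so $E'=E$ and $\rho(W)=m-1$.
\end{proof}

\begin{proposition}\label{sympl}
If $\Delta$ is a square, then $cW$ is isotropic for some $c\in K^{\ast}$.
\end{proposition}

\begin{proof}
If $m=1$, then $W$ is a $1$-dimensional $K$-space and is isotropic. Assume that $m\geq 2$.

\smallskip
\noindent\textbf{1. A general fibre of $\bN$ spans $W_{\Omega}$.}

By Lemma \ref{agree}(1), $\bN$ induces a morphism $\mathbb{P}(W_{\Omega})\to\mathbb{P}^{m-1}$, which is necessarily finite and surjective. Hence we can choose $b\in\Omega^{m}\setminus\{0\}$ such that each $v$ in $\mathcal{X}=\{v\in W_{\Omega}:\bN(v)=b\}$ has full support and satisfies $\dim\bB(v,W_{\Omega})=\rho(W)=m-1$. The fibre over $\langle b\rangle$ is defined by $m-1$ quadrics. Its tangent space at $\langle v\rangle$ is
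\[
\{v'\in W_{\Omega}:\bB(v,v')\in\langle\bN(v)\rangle\}/\langle v\rangle,
\]
which is zero by Lemma \ref{agree}(2). So the fibre is a reduced complete intersection, and its homogeneous ideal is generated by these quadrics. In particular, no non-zero linear form vanishes on $\mathcal{X}$.

\smallskip
\noindent\textbf{2. The hyperplane $\bB(v,W_{\Omega})$ is the same for all $v\in\mathcal{X}$.}

Suppose that it differs for $v,v'\in\mathcal{X}$. Then the map $(x,x')\mapsto\bN(x)+\bN(x')$ on $W_{\Omega}\times W_{\Omega}$ has surjective differential at $(v,v')$. So its zero set is smooth at this point, and the tangent space contains $(v,0)$. By Lemma \ref{agree}(1), the irreducible component through $(v,v')$ lies in one of the linear spaces $x_{[i]}=x'_{[i]}$. So does its tangent space. Hence $v_{[i]}=0$, a contradiction.

\smallskip

By Steps 1 and 2, $\bB(W_{\Omega},W_{\Omega})$ lies in a hyperplane of $K\otimes_{E}\Omega$. Thus the elements $w\overline{w'}+\bar{w}w'$, with $w,w'\in W$, span a proper subspace of $K$. So there is $c\in K^{\ast}$ with $\beta(c^{2}w,w')=0$ for all $w,w'\in W$, and $cW$ is isotropic.
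\end{proof}

The following lemma reverses one step of the construction in \cite{KW}. Put $Q=\Tr_{K/E}\circ N$. This is a non-degenerate quadratic form on the $E$-space $F$, with polar form $\beta_{E}(x,y)=\Tr_{F/E}(x\bar{y})$. It has $(s^{m}+1)(s^{m-1}-1)$ non-zero singular vectors, so it is elliptic. An $E$-subspace is isotropic if, and only if, $\beta_{E}$ vanishes on it.

\begin{lemma}\label{lift}
Let $W$ be isotropic and $m\geq 2$. Then $H=\{w\in W:Q(w)=0\}$ is an $E$-hyperplane of $W$, and there is an admissible isotropic $\widetilde{W}$ such that $E(\widetilde{W})\supsetneq E$ and $H=\{w\in\widetilde{W}:Q(w)=0\}$.
\end{lemma}

\begin{proof}
On $W$ the form $Q$ is the square of an $E$-linear form, which is non-zero because $N(W)=K$. So $H$ is a hyperplane. Moreover, $\sum_{i}B_{i}=0$ on $W_{\Omega}$ and $\sum_{i}N_{i}=0$ on $H_{\Omega}$. Lemma \ref{agree} applies, by Lemma \ref{Delta}(4).

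\smallskip
\noindent\textbf{1. $\rho(H)\leq m-3$.}

For $v\in W_{\Omega}$, let $M(v)$ be the kernel of $\bB(v,\cdot)$ on $W_{\Omega}$. Let $v\in H_{\Omega}$ have full support. Both $\bB(v,W_{\Omega})$ and $\bN(v)$ lie in the hyperplane of vectors with coordinate sum $0$. Hence $\dim M(v)\geq 2$ by Lemma \ref{agree}(2).

Suppose that $\rho(H)=m-2$. Then $M(v)\cap H_{\Omega}=\langle v\rangle$, and so $\dim M(v)=2$, for a general $v\in H_{\Omega}$. The pairs $(v,v')$, with $v$ general in $H_{\Omega}$ and $v'\in M(v)$ of full support, form a variety of dimension $m+1$. For such a pair $M(v')=M(v)$, so $v'$ determines $\langle v\rangle$. Hence the vectors $v'$ are dense in $W_{\Omega}$. They all satisfy $\dim M(v')=2$, contrary to $\rho(W)=m-1$.

\smallskip
\noindent\textbf{2. Construction of $\widetilde{W}$.}

Apply Lemma \ref{rank} to $H$, and put $\widetilde{W}=E'H$ and $d=[E':E]$. Then
\[
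m-1\leq\dim_{E}\widetilde{W}\leq m+d-3.
\]
Thus $d\geq 2$. Since $d$ divides both $m$ and $\dim_{E}\widetilde{W}$, these two numbers are equal.

\smallskip
\noindent\textbf{3. $\widetilde{W}$ is isotropic and admissible.}

The $E$-hyperplane $H$ of $\widetilde{W}$ contains an $E'$-hyperplane $H_{0}$. From $\beta_{E}(H_{0},H)=0$ we get $\beta_{E'}(H_{0},H)=0$. So the alternating form $\beta_{E'}$ on $\widetilde{W}$ has a hyperplane in its radical, and hence vanishes. Therefore $\widetilde{W}$ is isotropic, and on it $Q$ is the square of an $E$-linear form. This form is non-zero because $Q$ is elliptic, so its kernel is $H$.

Suppose that $\widetilde{W}\cap u\widetilde{W}\neq 0$ with $u\in U$. This is an $E'$-space, so its $E$-dimension is at least $2$ and it contains a non-zero $w\in H$. Then $u^{-1}w\in\widetilde{W}$ and $Q(u^{-1}w)=0$. Hence $w$ and $u^{-1}w$ both lie in $H\subseteq W$, and so $u=1$.
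\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
The first assertion is Proposition \ref{sympl}. We prove the second by induction on $m$. If $m=1$, then $W=K\gamma_{0}$ with $\gamma_{0}\in U$. Let $m\geq 2$, and take $H$ and $\widetilde{W}$ as in Lemma \ref{lift}. By induction
\[
\widetilde{W}=Y+K_{r}\gamma_{r},\qquad Y=\sum_{i<r}Z_{i}\gamma_{i},\qquad K_{r}\supsetneq E.
\]
By (\ref{trace}) we have $H=Y+Z_{r}\gamma_{r}$, where $Z_{r}=\ker\Tr_{K_{r}/E}$.

For $i<r$ we have $F_{r}\gamma_{r}\subseteq F_{i+1}\gamma_{i}$ and $\beta(Z_{i},F_{i+1})=0$. So $F_{r}\gamma_{r}$ is perpendicular to $Y$. Also $\beta$ is non-degenerate on $F_{r}\gamma_{r}$, since $[F:F_{r}]$ is odd. Comparing orders gives $Y^{\perp}=Y\oplus F_{r}\gamma_{r}$. As $H\subseteq W\subseteq Y^{\perp}$, it follows that
\[
W=Y+Z_{r}\gamma_{r}+E\xi\gamma_{r}\quad\text{for some }\xi\in F_{r}.
\]
Put $e=\xi+\bar{\xi}$. Then $e\in E$ because $\beta(Z_{r},\xi)=0$, and $e\neq 0$ because $W\neq\widetilde{W}$. Since $N(\xi+e)=N(\xi)$ and $W$ is admissible, $e\notin Z_{r}$. Thus $[K_{r}:E]$ is odd and $K_{r}=Z_{r}\oplus E$.

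Put $K_{r+1}=E$, and choose $\zeta\in F_{r+1}$ with $\zeta+\bar{\zeta}=e$. Then $\xi+\zeta\in K_{r}$. So, after adding an element of $Z_{r}$, we may assume that $\xi\in F_{r+1}\setminus E$. Hence $E\xi=E\zeta_{r+1}$ with $1\neq\zeta_{r+1}\in U\cap F_{r+1}$, and $W$ has the required form.
\end{proof}

\section{The case where $\Delta$ is not a square}\label{S4}

The goal of this section is the following bound.

\begin{theorem}\label{nonsquare}
If $\Delta$ is not a square, then $|E(W)|\leq 8$.
\end{theorem}

We first determine the shape of a simple factor of $\Delta$, and then show that over a field of order at least $16$ such a factor has a rational zero.

Every factor of $\Delta$ is homogeneous at each site. Its monomials are therefore determined by the exponents $e_{0},\dots,e_{n-1}$ of $a_{0},\dots,a_{n-1}$. The \emph{parity} of a monomial is that of $\sum e_{i}$. A \emph{weight} is a vector $\omega\in\mathbb{R}^{n}$ with $\mathbb{Q}$-independent coordinates, and $\lm_{\omega}$ denotes the monomial that maximizes $\sum\omega_{i}e_{i}$. Note that $\lm_{\omega}$ is multiplicative.

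\begin{lemma}\label{newton}
The monomial $\lm_{\omega}\Delta$ is a square for every weight $\omega$.
\end{lemma}

\begin{proof}
We use Edmonds' theorem \cite{Ed}: the intersection of the base polytopes of two matroids on the same set is the convex hull of their common bases. The sets $I$ with $p_{I}\neq 0$ are the bases of one matroid, and the transversals are the bases of another.

Let $\lm_{\omega}\Delta=a^{I}a^{I^{\ast}}$ with $p_{I}p_{I^{c}}\neq 0$. Then $p_{I^{\ast}}=p_{I^{c}}^{q}\neq 0$, so the mean of the characteristic vectors of $I$ and $I^{\ast}$ lies in the first base polytope. Its coordinates $i$ and $i+n$ have sum $1$, so it also lies in the second. Hence there is a transversal $J$, with $p_{J}\neq 0$, such that $(a^{J})^{2}$ has weight at least that of $a^{I}a^{I^{\ast}}$. By (\ref{laplace}) the coefficient of $(a^{J})^{2}$ in $\Delta$ is $p_{J}^{1+q}\neq 0$. Thus $\lm_{\omega}\Delta=(a^{J})^{2}$.
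\end{proof}

\begin{lemma}\label{shape}
Let $\Phi$ be an irreducible factor of $\Delta$ over $\Omega$ of multiplicity one. Then there is $d\mid n$ such that $\sigma^{d}\Phi$ is a scalar multiple of $\Phi$, the sites involved in $\Phi$ form one class modulo $d$, and $\Phi$ has degree $2$ at each of them.
\end{lemma}

\begin{proof}
The degree of $a^{I}a^{I^{\ast}}$ in $a_{0},\dots,a_{n-1}$ is $2|I\cap\{0,\dots,n-1\}|$. Hence the derivation $\mathcal{E}=\sum_{i<n}a_{i}\partial/\partial a_{i}$ annihilates $\Delta$. As $\Phi$ is a simple factor, $\Phi$ divides $\mathcal{E}\Phi$, which is the sum of the odd terms of $\Phi$. Thus \emph{all monomials of $\Phi$ have the same parity}.

Next, let $d'\mid n$, and let $\mu$ be a monomial of degree one at each site of a class modulo $d'$, involving no other site. Then $\sigma^{d'}\mu$ is of the same kind, and \emph{its parity is opposite to that of $\mu$}. Indeed, exactly one of the indices in $\mu$ moves between $\{0,\dots,n-1\}$ and $\{n,\dots,2n-1\}$.

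Let $e$ be the length of the $\sigma$-orbit of $\Phi$ up to scalars, and put $d=\gcd(e,n)$. The degree $\delta_{i}$ of $\Phi$ at the site $i$ is constant on each class $S_{l}=l+d\mathbb{Z}_{n}$. The product of the orbit divides $\Delta$, so
\[
(e/d)(\delta_{0}+\dots+\delta_{d-1})\leq 2.
\]
If some $\delta_{i}=2$, then $e=d$ and the lemma follows. Suppose that all $\delta_{i}\leq 1$. Replacing $\Phi$ by another member of its orbit, we may assume that its set of sites is $S_{0}$, or that it is $S_{0}\cup S_{j}$ with $0<j<d=e$.

\smallskip
\noindent\textbf{1. The sites of $\Phi$ do not form a single class modulo any $d'\mid n$.}

Otherwise $\Phi'=\sigma^{d'}\Phi$ has the same sites as $\Phi$ and the opposite parity. So $\Phi$ and $\Phi'$ are distinct factors of $\Delta$, and no other factor involves these sites. Lemma \ref{newton} gives $\lm_{\omega}\Phi=\lm_{\omega}\Phi'$, contrary to the parities.

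\smallskip
\noindent\textbf{2. The case $S_{0}\cup S_{j}$, with $2j\neq d$, cannot occur.}

The only other factor involving $S_{0}$ is $\sigma^{-j}\Phi$, and it does not involve $S_{j}$. By Lemma \ref{newton}, the monomials $\lm_{\omega}\Phi$ and $\lm_{\omega}\sigma^{-j}\Phi$ have the same $S_{0}$-part. Hence the $S_{0}$-part of $\lm_{\omega}\Phi$ depends only on the restriction of $\omega$ to $S_{0}$. The same holds for $S_{j}$.

Since all $\delta_{i}\leq 1$, each monomial of $\Phi$ equals $\lm_{\omega}\Phi$ for all weights in an open orthant. Combining two such weights, we see that if $\mu_{0}\mu_{j}$ and $\mu_{0}'\mu_{j}'$ occur in $\Phi$, written as products of their two parts, then so does $\mu_{0}\mu_{j}'$. Take $\mu_{0}'\mu_{j}'=\sigma^{d}(\mu_{0}\mu_{j})$. Then $\mu_{0}\mu_{j}$ and $\mu_{0}\mu_{j}'$ have opposite parities, a contradiction.
\end{proof}

\subsection{Rational zeros of polynomials quadratic in each variable}

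This subsection is independent of the rest of the paper. A polynomial in two variables is called \emph{bilinear} if it has degree at most one in each.

\begin{lemma}\label{equations}
There are polynomials over $GF(2)$, of degree at most $6$ in the nine coefficients of $G=\sum_{i,j\leq 2}c_{ij}X^{i}Y^{j}$, with the following property. Over any algebraically closed field of characteristic $2$, they all vanish if, and only if, $G$ is a product of two bilinear polynomials.
\end{lemma}

\begin{proof}
Write $G=Q_{0}(1,X,Y,XY)$, where $Q_{0}(z_{1},\dots,z_{4})$ is a quadratic form whose coefficients are among the $c_{ij}$ and $0$. Then $G$ is such a product precisely when some $Q_{\lambda}=Q_{0}+\lambda(z_{1}z_{4}+z_{2}z_{3})$ is a product of two linear forms.

A form $\sum_{i\leq j}q_{ij}z_{i}z_{j}$ is a product of linear forms if, and only if, its Pfaffian $q_{12}q_{34}+q_{13}q_{24}+q_{14}q_{23}$ is zero and the form vanishes at the four vectors $q_{jk}e_{i}+q_{ik}e_{j}+q_{ij}e_{k}$, $i<j<k$. Indeed, if the polar form is zero then the form is a square, and if it has rank $2$ then these vectors span its radical.

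The Pfaffian of $Q_{\lambda}$ is $\lambda^{2}+b_{1}\lambda+b_{2}$, with $b_{i}$ of degree at most $i$ in the coefficients of $G$. The four values are cubic forms in $\lambda$ and these coefficients. Modulo the Pfaffian they become $u_{l}\lambda+v_{l}$, with $\deg u_{l}\leq 2$ and $\deg v_{l}\leq 3$. A common root $\lambda$ exists exactly when all the polynomials $u_{k}v_{l}+u_{l}v_{k}$ and $v_{l}^{2}+b_{1}u_{l}v_{l}+b_{2}u_{l}^{2}$ vanish.
\end{proof}

\begin{proposition}\label{points}
Let $s\geq 16$ be a power of $2$, and let $q=s^{m}$. Let $\Phi\in\Omega[X_{0},\dots,X_{m-1}]$ be irreducible and of degree $2$ in each variable. Assume that $\Phi$ is fixed by the automorphism which raises the coefficients to the power $s$ and sends $X_{i}$ to $X_{i+1}$, $i\in\mathbb{Z}_{m}$. Then $\Phi(x,x^{s},\dots,x^{s^{m-1}})=0$ for some $x\in GF(q)$.
\end{proposition}

\begin{proof}
Suppose that there is no such $x$. Since $\Phi$ is irreducible, $m\geq 2$ and $\Phi$ is not a square. By symmetry, every partial derivative $\partial_{i}\Phi$ is non-zero. We shall repeatedly use that the substitution $X_{i}\mapsto t^{s^{i}}$ is injective on polynomials of degree less than $s$ in each variable. Write
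\[
\Phi(t,t^{s},\dots,t^{s^{m-2}},Y)=g(t)\Psi(t,Y),\qquad\Psi=A_{2}Y^{2}+A_{1}Y+A_{0},
\]
where $A_{0},A_{1},A_{2}\in\Omega[t]$ have no common factor. Then $A_{1}A_{2}\neq 0$. Put
\[
h=\max_{i}\deg A_{i},\qquad z=t^{q/s},\qquad R=A_{2}^{s}t^{2}+A_{1}^{s}t+A_{0}^{s}.
\]
The invariance of $\Phi$ gives
\begin{equation}\label{shift}
\Phi(X,t^{s},\dots,t^{s^{m-1}})=g^{s}\,(A_{2}^{s}X^{2}+A_{1}^{s}X+A_{0}^{s}).
\end{equation}
Setting $X=t$, we obtain
\begin{equation}\label{lacunary}
\Psi(t,z)=g^{s-1}R.
\end{equation}
We reach a contradiction in five steps.

\smallskip
\noindent\textbf{1. $h\geq 1$ and $\deg g\leq 2h/7$.}

Regard $\Phi$ and $\partial_{0}\Phi$ as quadratics in $X_{m-1}$. Their $4\times 4$ Sylvester determinant is non-zero, because $\Phi$ is irreducible, and it has degree at most $8$ in each variable. So its specialization is non-zero. This specialization is $g^{4}\Theta$, where $\Theta$ is the Sylvester determinant of $\Psi$ and $\Psi_{t}=\partial\Psi/\partial t$. Hence $\Theta\neq 0$ and $h\geq 1$. By (\ref{lacunary}) and its derivative, $g^{s-2}$ divides both $\Psi(t,z)$ and $\Psi_{t}(t,z)$, and so it divides $\Theta$. Thus $(s-2)\deg g\leq 4h$.

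\smallskip

Let $y,\tilde{y}$ be the roots of $\Psi$ over $\Omega(t)$. Put $L=\Omega(t,y)$, $\nu=[L:\Omega(t)]\leq 2$ and
\[
f_{1}=t+\tilde{y}^{s},\qquad f_{2}=y+z.
\]
As $A_{1}\neq 0$ and $\Theta\neq 0$, each of $t,y,\tilde{y}$ is a separating element of $L$. We also have $[L:\Omega(y)]\leq h$. By Riemann's inequality the genus $\gamma$ of $L$ is at most $(\nu-1)(h-1)$; see \cite{St} for this and the other facts on function fields used below. Call a place of $L$ \emph{ordinary} if it is neither a pole of $t$ or $y$ nor a zero of $g$. Call it \emph{good} if, in addition, $f_{1}$ and $f_{2}$ both have a simple zero there.

\smallskip
\noindent\textbf{2. Every ordinary zero of $f_{1}$ or of $f_{2}$ is good. For a suitable labelling of $y,\tilde{y}$ there are more than $15\nu h/2$ good places.}

Let $R(\tau)=0$. Then $\tau^{1/s}$ is a root of the non-zero polynomial $\Psi(\tau,Y)$, and by (\ref{lacunary}) so is $\tau^{q/s}$. By assumption $\tau\notin GF(q)$, so these two roots are distinct. Hence $A_{1}(\tau)A_{2}(\tau)\neq 0$, the places over $\tau$ are unramified, and at each of them $y,\tilde{y}$ take the values $\tau^{q/s},\tau^{1/s}$ in some order. Since $R'=A_{1}^{s}$, the root $\tau$ is simple. If $g(\tau)\neq 0$ and $y$ takes the value $\tau^{q/s}$, then the place is good, because $df_{1}=dt$ and $A_{2}f_{2}\cdot(\tilde{y}+z)=g^{s-1}R$.

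Now consider an ordinary place at which $t$ takes the value $\tau$. If $f_{1}$ vanishes there, then $\Psi(\tau,\tau^{1/s})=0$. If $f_{2}$ vanishes there, then $\Psi(\tau,\tau^{q/s})=0$. In both cases $R(\tau)=0$ and $y$ takes the value $\tau^{q/s}$, so the place is good.

The non-zero summands of $R$ have distinct degrees modulo $s$, so $\deg R\geq sh$. By Step 1, more than $15h$ roots of $R$ are not roots of $g$. If $\nu=2$, each of them lies under a good place. If $\nu=1$, at least half of them do, after possibly exchanging $y$ and $\tilde{y}$.

\smallskip

For a separating element $x$ of $L$, let $D_{x}$ and $D_{x}^{(2)}$ be the first two Hasse derivatives. They are linear over the subfield $L^{4}$ of fourth powers. For a separating $f$ put $S_{x}(f)=D_{x}^{(2)}f/D_{x}f$. The Leibniz rule and the chain rule give
\begin{equation}\label{rules}
S_{x}(1/f)=S_{x}(f)+D_{x}f/f,\qquad S_{x}(f)\,dx=S_{x'}(f)\,dx'+S_{x}(x')\,dx.
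\end{equation}
Hence the differential $\eta=\bigl(S_{x}(1/f_{1})+S_{x}(1/f_{2})\bigr)dx$ does not depend on $x$. As $\tilde{y}^{s},z\in L^{4}$, we have
\begin{equation}\label{eta}
\eta=\frac{d(f_{1}f_{2})}{f_{1}f_{2}}+\bigl(S_{x}(t)+S_{x}(y)\bigr)\,dx.
\end{equation}

\smallskip
\noindent\textbf{3. $\eta=0$.}

At a good place over $\tau$ take $x=t+\tau$. Then $f_{1}=x+O(x^{4})$ and $f_{2}=c_{1}x+c_{2}x^{2}+\cdots$, with $c_{1}\neq 0$. Modulo $x$, the functions $D_{x}f_{1}/f_{1}$, $D_{x}f_{2}/f_{2}$, $S_{x}(t)$ and $S_{x}(y)$ are respectively
\[
1/x,\qquad 1/x+c_{2}/c_{1},\qquad 0,\qquad c_{2}/c_{1}.
\]
So $\eta$ vanishes at every good place.

We bound the poles of $\eta$ by using (\ref{eta}) with a local parameter $x$ at each place. The first term has only simple poles, at the places where $f_{1}f_{2}$ has odd order. These places are not ordinary, by Step 2 and because an ordinary pole of $f_{1}$ has order divisible by $s$. There are at most $\nu+h+\nu\deg g$ places which are not ordinary.

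Let $f$ be $t$ or $y$. Where $f$ is regular, the pole order of $S_{x}(f)$ is at most the order of $D_{x}f$, which is the different exponent of $L/\Omega(f)$. At a pole of $f$ the same bound holds for $S_{x}(1/f)$, which by (\ref{rules}) differs from $S_{x}(f)$ by at most a simple pole. The two differents have degrees $2\gamma-2+2\nu$ and at most $2\gamma-2+2h$. Thus, if $\eta\neq 0$, its number of zeros is at most
\[
(2\gamma-2)+(2\gamma-2+2\nu)+(2\gamma-2+2h)+(\nu+h+\nu\deg g).
\]
This is less than $10h$ for $\nu=2$, and less than $4h$ for $\nu=1$. Both bounds contradict Step 2.

\smallskip
\noindent\textbf{4. For each $i$, the polynomial $\Phi$ is a product of two bilinear polynomials in $X_{i},X_{i+1}$ over the algebraic closure of $k_{i}=\Omega(X_{l}:l\neq i,i+1)$.}

Put $u=1/f_{1}$ and $w=1/f_{2}$. Taking $x=u$ in the definition of $\eta$, we get $D_{u}^{(2)}w=0$. Expanding $w$ in the basis $1,u,u^{2},u^{3}$ of $L$ over $L^{4}$ gives $w=r_{0}+r_{1}u$ with $r_{0},r_{1}\in L^{4}$. Here $r_{1}\neq 0$, since $dw\neq 0$.

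Let $G(X,Y)\in L^{4}[X,Y]$ be obtained from $\Phi$ by setting $X_{0}=X$, $X_{m-1}=Y$ and $X_{l}=t^{s^{l}}$ for $0<l<m-1$. Then $G(t,y)=0$, and $G(\tilde{y}^{s},z)=0$ by (\ref{shift}). Therefore
\[
G_{1}(X,Y)=X^{2}Y^{2}\,G(\tilde{y}^{s}+1/X,\;z+1/Y)\in L^{4}[X,Y]
\]
has total degree at most $3$ and vanishes at $(u,w)$. As $u$ has degree $4$ over $L^{4}$, the polynomial $G_{1}(X,r_{0}+r_{1}X)$ is zero. So $G_{1}$ is the product of $Y+r_{0}+r_{1}X$ and a bilinear polynomial. Hence $G$ is also a product of two bilinear polynomials.

Evaluate the polynomials of Lemma \ref{equations} at the coefficients of $\Phi$ with respect to $X_{0},X_{m-1}$. The results have degree at most $12<s$ in each remaining variable, and they vanish when $X_{l}=t^{s^{l}}$. So they vanish identically. This proves the claim for $i=m-1$, and the other cases follow by symmetry.

\smallskip
\noindent\textbf{5. The final contradiction.}

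For $r,r'\in\Omega(X_{0},\dots,X_{m-1})$, write $r\sim r'$ if $r+r'=b^{2}+b$ for some $b$ in this field. Write $\Phi=\alpha_{2}X_{i}^{2}+\alpha_{1}X_{i}+\alpha_{0}$, and let $\varepsilon_{i}=\alpha_{0}\alpha_{2}/\alpha_{1}^{2}$. Then $\varepsilon_{i}$ does not involve $X_{i}$, and $\varepsilon_{i}\not\sim 0$ because $\Phi$ is irreducible.

The curve $\Phi=0$ in the variables $X_{i},X_{i+1}$ is irreducible over $k_{i}$. By Step 4, and since $\partial_{i}\Phi\neq 0$, it is not geometrically irreducible. So its function field contains a proper finite separable extension $k_{i}'$ of $k_{i}$. This function field is quadratic over both $k_{i}(X_{i+1})$ and $k_{i}(X_{i})$, with Artin--Schreier classes $\varepsilon_{i}$ and $\varepsilon_{i+1}$. Hence it equals both $k_{i}'(X_{i+1})$ and $k_{i}'(X_{i})$, and both classes come from that of $k_{i}'/k_{i}$. Thus $\varepsilon_{i}\sim\varepsilon_{i+1}$ for all $i$.

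If $r\sim\varepsilon_{i}$, then substituting a general constant for $X_{i}$ in $r$ preserves this relation. Start with $r=\varepsilon_{0}$ and do this for each variable in turn. We find that $\varepsilon_{0}$ is equivalent to an element of $\Omega$. Hence $\varepsilon_{0}\sim 0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonsquare}]
Every irreducible factor of $\Delta$ has multiplicity at most $2$, so one of them, say $\Phi$, is simple. Let $d$ be as in Lemma \ref{shape}, and put $s=2^{d}$. By Lemma \ref{Delta}(3), $E(W)\subseteq GF(s)$. After applying a power of $\sigma$ and multiplying by a scalar, we may assume that the sites of $\Phi$ are the multiples of $d$ and that $\sigma^{d}\Phi=\Phi$.

Choose $\theta\in F$ with $\theta+\bar{\theta}=1$, and substitute $a_{dl}=\theta^{s^{l}}+X_{l}$, the index of $X_{l}$ being taken modulo $n/d$. This is the restriction to the affine chart $a_{i}+a_{i+n}=1$. Since no $a_{i}+a_{i+n}$ divides $\Phi$, the resulting polynomial is irreducible and has degree $2$ in each variable. It has the invariance required in Proposition \ref{points}. By Lemma \ref{Delta}(2), applied to $c=\theta+x$, it does not vanish at $(x,x^{s},\dots)$ for any $x\in K$. Hence $s\leq 8$.
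\end{proof}

\section{Completion of the proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Every plane of order $8$ is Desarguesian \cite{HSW}, so let $q\neq 8$. Suppose first that $\gcd(q+1,n)=1$, and let $G$ be a flag-transitive group of $\mathcal{D}$. By \cite{Wa} and \cite[Main Theorem]{Li}, either (1) or (2) holds, or $G_{0}\leq\Gamma L_{1}(q^{2})$. In the last case $G_{0}\cap GL_{1}(q^{2})$ is a cyclic normal subgroup of $G_{0}$ of index dividing $2n$. The number of its orbits on the components divides both $2n$ and $q+1$, so $\mathcal{D}$ is cyclic.

We may therefore assume that $\mathcal{D}$ is cyclic and that (4) fails. By Lemma \ref{model}, $\mathcal{D}\cong\mathcal{D}(W)$, where $W$ is isotropic or $|E(W)|\geq 16$. Then $\Delta$ is a square, by Lemma \ref{Delta}(4) or by Theorem \ref{nonsquare} respectively. By Theorem \ref{square}, some $cW$ has the form (\ref{KWform}). Since $\mathcal{D}(cW)\cong\mathcal{D}(W)$, either (1) or (3) holds.
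\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $n$ is a power of $2$, then $\gcd(q+1,n)=1$, there is no L\"uneburg plane of order $q$, and $r=0$ in Example \ref{ExKW}. This gives (1).

The proof above shows that every cyclic symplectic plane arises from (\ref{KWform}), and we may take $\zeta_{0}=1$. The number $\pi(n)$ of remaining choices satisfies $\pi(n)=1+\sum_{d}2^{d}\pi(d)$, where $d$ runs over the proper divisors of $n$ with $n/d$ odd. By induction, $\pi(n)\leq\sum_{0\leq d\leq n/3}4^{d}\leq 2^{n}$, which gives (2).
\end{proof}

\end{document}
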